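# A maximum principle for radial solutions of the Landau–Coulomb and Krieger–Strain equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For radially decreasing data in $L^1\cap L^q_{\rm weak}$, $q>6$, Gualdani and Guillen proved a blow-up criterion for the Landau–Coulomb equation and global existence for the Krieger–Strain equation. We give a short proof of a statement containing both results: each equation has a global smooth solution for every radially decreasing datum in $L^1$. The $L^\infty$ bound comes from a single one-dimensional maximum principle, the same for both equations. Apart from Schauder's fixed point theorem, we quote only textbook linear parabolic theory.

## 1. Introduction

For $f\ge0$ on $\mathbb R^3$ let
$$A[f]=\frac1{8\pi|v|}\Big(I-\frac{v\otimes v}{|v|^2}\Big)*f,\qquad a[f]=\frac1{4\pi|v|}*f .$$
The homogeneous Landau–Coulomb equation and the Krieger–Strain equation are
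$$f_t=\operatorname{div}\big(A[f]\nabla f-f\nabla a[f]\big),\tag{L}$$
$$f_t=\operatorname{div}\big(a[f]\nabla f-f\nabla a[f]\big)=a[f]\Delta f+f^2.\tag{KS}$$
We call a function *radially decreasing* if it is nonnegative, radial and nonincreasing in $r=|v|$. The main results of Gualdani and Guillen [8, Theorems 1.1 and 1.2] are as follows.

**Theorem A.** *Let $f_{\rm in}\in L^1\cap L^q_{\rm weak}$, $q>6$, be radially decreasing.*

1. *Each of (L) and (KS) has a radial solution on some interval $[0,T_0)$, smooth for $t>0$. Either $T_0=\infty$, or the $L^{3/2}$ norm concentrates at $T_0$ and $\|f(t)\|_{L^p(B_1)}\to\infty$ as $t\uparrow T_0$ for every $p>3/2$.*
2. *For (KS), $T_0=\infty$.*

We prove the following theorem. It contains Theorem A, since it gives $T_0=\infty$ for both equations.

**Theorem 1.** *Let $f_{\rm in}\in L^1(\mathbb R^3)$ be radially decreasing. Then each of (L) and (KS) has a radially decreasing, mass-conserving solution*
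$$f\in C^\infty(\mathbb R^3\times(0,\infty))\cap C([0,\infty);L^1(\mathbb R^3)),\qquad f(\cdot,0)=f_{\rm in}.$$
*For $0<t\le T$ it satisfies $\|f(t)\|_\infty\le Ct^{-3/2}$, where $C$ depends only on $T$, $\|f_{\rm in}\|_1$ and $\int_{B_1}|v|^2f_{\rm in}$.*

### Previous results

Krieger and Strain [12] and Gressman, Krieger and Strain [7] treated (KS) with a coefficient less than $1$ in front of $f^2$. The proof of Theorem A in [8] combines a local existence theory, a singular barrier, a Stampacchia estimate and, for (KS), a second barrier for the mass function. Silvestre [15] proved conditional $L^\infty$ bounds without symmetry.

Guillen and Silvestre [9] showed that the Fisher information decreases along (L). They deduced global smoothness, without symmetry, for data bounded by a Maxwellian. Rougher data were treated in [4, 6, 11]; in particular, Ji [11] needs only finite entropy and a finite fifth moment. Xu [16] recently bounded smooth, rapidly decaying solutions at positive times in terms of mass, energy and entropy.

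For (KS), Bowman and Ji [2] used the Fisher information to treat bounded data with finite Fisher information and sufficiently many moments. According to [5], existence results for (KS) with data as rough as in [11] have not been established.

The Fisher information proofs lift the equation to $\mathbb R^6$ and use a nearly sharp functional inequality on the sphere. They then need separate theories of local existence and conditional regularity. They also assume at least finite energy, so they do not contain Theorem A, which allows $f_{\rm in}=(1+|v|)^{-4}$.

### What is new

The new ingredient is a maximum principle for the ratio
$$\frac{-\int_{B_r}v\cdot\nabla f\,dv}{\int_{B_r}|v|^2f\,dv}.$$
This ratio is an inverse temperature of the ball $B_r$: for $f=\exp(-\lambda|v|^2/2)$ it equals $\lambda$ for every $r$. An upper bound on it limits how fast $f$ can fall from its maximum, so the mass bounds the maximum.

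The resulting estimate (Proposition 2) uses only one-variable calculus. It replaces both barriers and the $L^p$-to-$L^\infty$ step of [8], and it uses neither entropy nor Fisher information. Since it is unconditional, no local existence theory or continuation criterion is needed.

To my knowledge, Theorem 1 is also new as a statement, since it allows infinite energy and infinite entropy. Like Theorem A, it concerns only radially decreasing data and does not assert uniqueness.

Applying the maximum principle to integrals over balls is an idea taken from [8]; for chemotaxis it goes back to [10]. The $1/t$ barrier is in the spirit of Li and Yau [14]. The rescaling in §4.4 is in the spirit of [3].

## 2. The radial equations

Primes denote $\partial_r$. For radial $f$ put
$$M=\int_0^r s^2f\,ds,\qquad E=\int_0^r s^4f\,ds,\qquad P=3M-r^3f,\qquad \mu_k(v)=\int_0^1\theta^kf(\theta v)\,d\theta ,$$
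and write $\mu=\mu_2$. Then
$$\mu=\frac M{r^3},\qquad \mu_4=\frac E{r^5},\qquad P'=-r^3f',\qquad \mu'=-\frac P{r^4}.\tag{2.1}$$
The ratio in the introduction is $P/E$.

Let $f\ge0$ be radial, $C^1$, bounded and integrable. From $-\Delta a=f$ we get $a'=-r\mu$. The kernel of $A$ is $D^2|v|/8\pi$, so $\operatorname{tr}A=a$ and $\operatorname{div}A=\nabla a$.

By symmetry $A(v)v=\alpha(r)v$ for a scalar $\alpha$, and hence $A\nabla f=\alpha\nabla f$. Taking the divergence of $Av=\alpha v$ gives
$$r\alpha'+3\alpha=ra'+a.$$
In particular $r\alpha'$ is bounded. Differentiating gives $(r^4\alpha')'=-r^4f$, so $\alpha'=-r\mu_4$. Also $0\le\alpha\le a\to0$ at infinity.

Thus both equations take the form
$$f_t=\operatorname{div}(b\nabla f+\mu vf)=b\Delta f+(\mu-\mu_k)\,v\cdot\nabla f+f^2,\qquad b(r)=\frac1L+\int_r^L s\mu_k\,ds,\tag{2.2}$$
with $L=\infty$. Here $k=4$ for (L) and $k=2$ for (KS). For finite $L$, equation (2.2) on the ball $B_L$ will be our approximate problem.

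Suppose that $f$ is radially decreasing on $B_L$, with $L\le\infty$, and that $M\le1$. Then
$$E\le r^2M\le r^2,\qquad f\le3\mu\le 3r^{-3},\qquad 0\le P\le3,\tag{2.3}$$
and for both values of $k$,
$$\frac E{r^4}\le-b'\le r\mu\le\frac1{r^2},\qquad\qquad \frac E{3r^3}\le b\le\frac1r.\tag{2.4}$$
The bounds on $b$ follow by integrating those on $b'$. For the lower bound, use $b\ge L^{-1}+\frac13E(r)(r^{-3}-L^{-3})$ and $E(r)\le L^2$.

## 3. The maximum principle

**Proposition 2.** *Let $\eta,T>0$ and $2+10T/\eta\le R<L\le\infty$. Let $f\in C^{2,1}(B_L\times[0,T])$ be a radially decreasing solution of (2.2) with $M\le1$ and $E(1,0)\ge2\eta$. There is $\delta_0>0$, depending only on $f(\cdot,0)$, $R$ and $\eta$, such that for $0<\delta\le\delta_0$ and $0\le t\le T$,*
$$\|f(t)\|_\infty\le5\lambda(t)^{3/2},\qquad\text{where}\quad\lambda(t)=\frac1\eta\Big(6+\frac{3R^3}{t+\delta}\Big).$$

*Proof.* **Step 1: the evolution of $P$ and $E$.** Define
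$$\Phi=r^2bf'+Mf,\qquad W=bP-\mu E,\qquad \mathcal Lu=r^4\big(r^{-4}bu'\big)'+r\mu u'+fu .$$
Equation (2.2) says that $r^2f_t=\Phi'$, so $M_t=\Phi$. Since $\Phi=-bP'/r+Mf$,
$$P_t=3\Phi-r\Phi'=(bP')'-\frac{4b}rP'-rMf'+f(3M-r^3f)=\mathcal LP.\tag{3.1}$$
By (2.1) and (2.4),
$$W'=-r\Phi+P\Big(b'+\frac E{r^4}\Big)\le-r\Phi,\qquad \mathcal LE=r^2\Phi+r^4f\Big(b'+\frac E{r^4}\Big)\le r^2\Phi .$$
Now $W(0)=0$, and $E_t=\int_0^rs^2\Phi'\,ds=r^2\Phi-2\int_0^rs\Phi\,ds$. Therefore
$$E_t\ge r^2\Phi+2W\ge\mathcal LE+2W,\tag{3.2}$$
with equalities when $k=4$.

**Step 2: $E(R,t)\ge\eta$.** By (3.2), (2.3) and (2.4),
$$E_t\ge r^4bf'-2\mu E\ge-P'-\frac2r.$$
Integrate over $[R/2,R]\times[0,t]$. Since $E$ is nondecreasing in $r$, $R/2\ge1$ and $0\le P\le3$,
$$\frac R2E(R,t)\ge\frac R2E(1,0)-(3+2\log2)t\ge R\eta-5T\ge\frac R2\eta .$$

**Step 3: $Z:=P-\lambda E\le0$ on $[0,R]\times[0,T]$.** We have $Z(0,t)=0$, and $Z(R,t)\le3-\lambda\eta<0$ by Step 2.

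The function $f(\cdot,0)$ is radial, $C^2$ and positive at the origin. Hence at time $0$ we have $P\le Cr^5$ and $E\ge cr^5$ on $[0,R]$, with $c>0$. So $Z(\cdot,0)\le0$ for all sufficiently small $\delta$. This defines $\delta_0$.

Suppose that $Z$ is positive somewhere, and fix $\kappa>\max f$. Then $e^{-\kappa t}Z$ has a positive maximum at a point $(r_0,t_0)$ with $0<r_0<R$ and $t_0>0$. There $Z'=0$, $Z''\le0$ and $Z_t\ge\kappa Z$. By (3.1) and (3.2),
$$0<Z_t-\mathcal LZ\le-\lambda_tE-2\lambda W\qquad\text{at }(r_0,t_0).\tag{3.3}$$

We bound $W$ from below at this point. At time $t_0$ let $H=\lambda b-\mu$, so that $W=bZ+EH$. By (2.1), (2.4), Step 2 and $\lambda\eta\ge6$,
$$H'\le\frac Z{r^4}\le\frac{Z(r_0)}{r^4},\qquad H(R)\ge\frac{\lambda\eta/3-1}{R^3}\ge\frac{\lambda\eta}{6R^3}.$$
Integrating over $[r_0,R]$ gives
$$H(r_0)\ge\frac{\lambda\eta}{6R^3}-\frac{Z(r_0)}{3r_0^3}.$$
Hence, at $(r_0,t_0)$, by (2.4) again,
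$$W\ge\Big(b-\frac E{3r_0^3}\Big)Z+\frac{\lambda\eta}{6R^3}E\ge\frac{\lambda\eta}{6R^3}E .$$
So the right side of (3.3) is at most $-E\big(\lambda_t+\frac{\eta}{3R^3}\lambda^2\big)$. This is nonpositive by the choice of $\lambda$, a contradiction.

**Step 4: the bound on $f$.** Since $2\eta\le E(1,0)\le1$, we have $\rho:=\lambda(t)^{-1/2}\le1\le R$. By Step 3, $P\le\lambda E\le\lambda f(0,t)r^5/5$ on $[0,\rho]$. Thus, by (2.1),
$$\frac{f(0,t)}3=\mu(0,t)=\mu(\rho,t)+\int_0^\rho\frac P{r^4}\,dr\le\lambda^{3/2}+\frac{f(0,t)}{10}.$$
So $\|f(t)\|_\infty=f(0,t)\le\frac{30}7\lambda^{3/2}$. ∎

Both equations are invariant under $f\mapsto cf(v,ct)$, so $M\le1$ is only a normalization. Taking $L=\infty$, we see that no classical radially decreasing solution of (L) or (KS) with bounded mass becomes unbounded in finite time, however it was constructed.

## 4. Proof of Theorem 1

We use the following standard linear theory. Let $C^\gamma$, for noninteger $\gamma>0$, denote the parabolic Hölder space $C^{\gamma,\gamma/2}$. On $Q=B_\rho\times(t_0,t_1]$ consider classical solutions of
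$$u_t=h\Delta u+X\cdot\nabla u+cu,\qquad \Lambda^{-1}\le h\le\Lambda,\qquad|\nabla h|,|X|,|c|\le\Lambda .$$
This is also a divergence-form equation with bounded coefficients. An *inner cylinder* is a set $Q'=\overline B_{\rho'}\times[t_0',t_1']$ with $\rho'<\rho$ and $t_0<t_0'<t_1'<t_1$.

* **(H) Harnack and Hölder estimates** ([1]; [13, Theorem III.10.1]). If $u\ge0$, then $\|u\|_{C^\beta(Q')}\le Cu(0,t_1)$. Here $\beta\in(0,1)$ depends only on $\Lambda$ and $Q$, and $C$ depends also on $Q'$.
* **(S) Interior Schauder estimates** ([13, §III.12 and §IV.10]). If $h,X,c\in C^\gamma(Q)$, then $\|u\|_{C^{\gamma+2}(Q')}\le C\sup_Q|u|$. Here $C$ depends only on $\gamma,\Lambda,Q,Q'$ and the $C^\gamma$ norms of the coefficients.
* **(D) The Dirichlet problem** ([13, Theorems IV.5.2 and III.10.1]). Let $h,X,c\in C^\gamma(\overline Q)$ with $\gamma<1$, and let $u_0\in C_c^\infty(B_\rho)$. There is a unique solution $u\in C^{2+\gamma}(\overline Q)$ with initial value $u_0$ and zero lateral values. Its norm is bounded in terms of $\gamma,\Lambda,Q,u_0$ and the $C^\gamma$ norms of the coefficients. Moreover $\|u\|_{C^\beta(\overline Q)}\le N$, where $\beta\in(0,1)$ and $N$ depend only on $\Lambda,Q,u_0$.

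The case $f_{\rm in}=0$ is trivial, so by scaling we assume $\int_0^\infty r^2f_{\rm in}\,dr=1$. Put
$$\eta=\frac13\int_0^1r^4f_{\rm in}\,dr>0,\qquad R_T=2+\frac{10T}\eta .$$
By truncating and mollifying, choose radially decreasing $f_{0,n}\in C_c^\infty$ that converge to $f_{\rm in}$ in $L^1$ and satisfy $M\le1$ and $E(1)\ge2\eta$. Choose $L_n>R_n$ with $\operatorname{supp}f_{0,n}\subset B_{L_n}$.

### 4.1. Solutions on balls

Fix $n$, and write $L=L_n$ and $Q=B_L\times(0,n]$. We solve (2.2) in $Q$ with datum $f_{0,n}$ and zero lateral values. Let $\lambda$ be as in Proposition 2 for this datum, with $R=R_n$ and $\delta=\delta_0$. Fix $K>\max\{f_{0,n}(0),\,5\lambda(0)^{3/2}\}$.

Given a radial Hölder function $g$ on $\overline Q$ with $0\le g\le K$, form $b,\mu,\mu_k$ from $g$. Use (D) to solve
$$f_t=b\Delta f+(\mu-\mu_k)\,v\cdot\nabla f+gf$$
with the data above. The solution is radial by uniqueness and nonnegative by the maximum principle. Since $b\ge1/L$, the constants $\Lambda,\beta,N$ do not depend on $g$.

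Hence $g\mapsto\min(f,K)$ maps the compact convex set
$$\{g\text{ radial}:\ 0\le g\le K,\ \|g\|_{C^\beta}\le N\}\subset C(\overline Q)$$
into itself. The map is continuous, because the solutions are unique and uniformly bounded in $C^{2+\beta}$. Schauder's fixed point theorem gives a solution with $g=\min(f,K)$.

Let $[0,T']$ be the largest initial interval on which $f\le K$. Then $T'>0$, and $f$ solves (2.2) on this interval. In radial form,
$$f_t=bf''+df'+f^2,\qquad d=2b/r+r(\mu-\mu_k).$$
By (S) we may differentiate in the interior, so $u=f'$ satisfies
$$u_t=bu''+(b'+d)u'+(d'+2f)u\qquad(0<r<L).$$
The coefficient $d'+2f$ is bounded above, because $b/r$ is decreasing and $r(\mu-\mu_k)$ has a bounded derivative. Also $u\le0$ at $t=0$, at $r=0$, and at $r=L$, where $f\ge0$ vanishes. The maximum principle gives $f'\le0$.

It follows that $M_t(L)=L^2bf'(L)\le0$, so $M\le1$. Proposition 2 now gives $f\le5\lambda(0)^{3/2}<K$ on $[0,T']$. Therefore $T'=n$. We call this solution $f_n$.

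### 4.2. Passing to the limit

Let $0<\tau<T\le n$. Proposition 2 with $R=R_T$ and $\delta\to0$ gives
$$\|f_n(t)\|_\infty\le5\eta^{-3/2}\big(6+3R_T^3/t\big)^{3/2}\qquad(0<t\le T).\tag{4.1}$$
Below, constants may depend on $\tau$, $T$ and $\eta$ but not on $n$, and we omit the index $n$ in estimates. Combining (4.1), (2.3), (2.4) and $E(R_T,t)\ge\eta$, we have for $t\in[\tau,T]$
$$f,\ \mu,\ \mu_k\le C(1+r)^{-3},\qquad c(1+r)^{-3}\le b\le C,\qquad|\nabla b|\le C(1+r)^{-2}.\tag{4.2}$$

We also need to bound $b_t$. By (2.2), $M_t=\Phi$ and the equality case of (3.2),
$$b_t=\int_r^L\frac{M_t}{s^2}\,ds=\int_r^L(bf'+s\mu f)\,ds\qquad(k=2),$$
$$b_t=\int_r^L\frac{E_t}{s^4}\,ds=\int_r^L(bf'+s\mu f-2b\mu'+2\mu b')\,ds\qquad(k=4).$$
Since $b$, $f$ and $\mu$ are nonincreasing, in both cases
$$|b_t|\le bf+2b\mu+\int_r^Ls\mu f\,ds\le C(1+r)^{-3}\le Cb.\tag{4.3}$$

By (4.2) and (H), the $f_n$ are uniformly Hölder on compact subsets of $\mathbb R^3\times(0,\infty)$. So are $\mu$ and $\mu_k$, by their definition, and so is $b$, by (4.2) and (4.3). By (S), a subsequence converges in $C^{2,1}_{\rm loc}(\mathbb R^3\times(0,\infty))$ to a radially decreasing function $f$ with $M\le1$.

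The coefficients converge too. For $b$ this follows by dominated convergence, since $s\mu_k\le C(1+s)^{-2}$. Thus $f$ is a classical solution of (2.2) with $L=\infty$, that is, of (L) or (KS). It satisfies (4.2) and also (4.1), which gives the bound in Theorem 1.

### 4.3. Mass and initial value

For $f_n$, the bounds (2.3) and (2.4) give
$$|M_t|=|\Phi|\le r^{-2}P'+3r^{-3}.$$
Integrate in $r$ and $t$, using $P'\ge0$ and $0\le P\le3$, and let $n\to\infty$. This yields
$$\int_\rho^\infty|M(r,t)-M_{\rm in}(r)|\,dr\le\frac{5t}{\rho^2}\qquad(\rho,t>0),$$
where $M_{\rm in}$ is formed from $f_{\rm in}$. Since the integral is finite, $M(\infty,t)=M_{\rm in}(\infty)$. So mass is conserved.

Letting $t\to0$ shows that $f(t)=M'/r^2\to f_{\rm in}$ in distributions on $r>0$. These functions are monotone, so they converge almost everywhere. Conservation of mass and Scheffé's lemma now give $f\in C([0,\infty);L^1)$ with $f(\cdot,0)=f_{\rm in}$.

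### 4.4. Higher derivatives

It remains to upgrade the classical solution to $C^\infty$. Since $b$ depends on the tail of $f$, we iterate the Schauder estimates uniformly in $v$.

Fix $0<\tau<T$ and let $\ell(v)=\varepsilon\sqrt{b(v,T)}$. This function is bounded, positive and radially decreasing. By (4.2), $|\nabla b|\le C\sqrt b$, so we can fix $\varepsilon>0$ with $|\nabla\ell|\le\frac12$. Integrating (4.3) in time and passing to the limit shows that $b(v,t)$ is comparable to $b(v,T)$ for $t\in[\tau,T]$. Hence $b$ is comparable to $\ell(v)^2$ on $B_{\ell(v)}(v)\times[\tau,T]$, uniformly in $v$.

For a function $u$, write $u^v(y,t)=u(v+\ell(v)y,t)$ on $Q=B_1\times(\tau,T]$. Then
$$\partial_tf^v=h\Delta_yf^v+(X_2-X_k)\cdot\nabla_yf^v+(f^v)^2,\qquad h=\frac{b^v}{\ell(v)^2},\quad X_j=\frac{v+\ell(v)y}{\ell(v)}\,\mu_j^v,$$
and $\nabla_yh=-X_k$. By (4.2), the constant $\Lambda$ for this equation is independent of $v$. So (H) gives the following statement for $\gamma=\beta$:
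$$\|f^v\|_{C^\gamma(Q')}\le C_{\gamma,Q'}\,f(v,T)\quad\text{for all }v\text{ and all inner cylinders }Q'.\tag{4.4}$$

Assume (4.4) for some $\gamma$. We check that the coefficients are bounded in each $C^\gamma(Q')$, uniformly in $v$.

* For the zeroth-order coefficient $f^v$, this is (4.4).
* For $0<\theta\le1$ we have $f(\theta(v+\ell(v)y),t)=f^{\theta v}(\sigma y,t)$, where $\sigma=\theta\ell(v)/\ell(\theta v)\le1$. Therefore $\|\mu_j^v\|_{C^\gamma(Q')}\le C\mu_j(v,T)\le C(1+|v|)^{-3}$ for $j=2,4$. Since $\ell(v)\ge c(1+|v|)^{-3/2}$, this bounds $X_j$.
* The map $f\mapsto b$ is a time-independent integral operator with nonnegative kernel. So (4.4) at $y=0$ bounds the $C^{\gamma/2}$ norm of $t\mapsto b(v,t)$ by $Cb(v,T)$. This bounds $h(0,\cdot)$, and hence also
$$h(y,t)=h(0,t)-\int_0^1y\cdot X_k(\theta y,t)\,d\theta.$$

Now (S), applied on a slightly larger inner cylinder, gives (4.4) with $\gamma+2$ in place of $\gamma$. By induction $f\in C^\infty(\mathbb R^3\times(\tau,T))$. As $\tau$ and $T$ are arbitrary, Theorem 1 is proved, and with it Theorem A. ∎
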